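\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
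\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\norm}[2]{\left\| #2 \right\|_{#1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\lpf}{lpf}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ddeg}{d-deg}

\title[Polynomial patterns in finite commutative rings]{Polynomial patterns in subsets of finite commutative rings of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite commutative ring whose residue fields have at least $q$ elements, and let $P_1,\dots,P_m\in R[y]$ have degree at most $d$. We show that if the vectors $(P_i(y)-P_i(0))_{i=1}^m$ generate the additive group $R^m$, then for all $A_0,\dots,A_m\subseteq R$,
\begin{multline*}
\left|\left\{(x,y)\in R^2 : x\in A_0,\ x+P_1(y)\in A_1,\dots,x+P_m(y)\in A_m\right\}\right|\\
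=|R|^{-(m-1)}\prod_{i=0}^m|A_i|+O_{m,d}\left(|A_0|^{1/2}|R|^{3/2}q^{-\gamma}\right),
\end{multline*}
where $\gamma=\gamma(m,d)>0$. The characteristic is unrestricted, and for large $q$ the hypothesis is necessary. This extends a theorem of Ackelsberg and Bergelson from finite fields to all finite commutative rings, including all finite quotients of $\F_p[t]$, and replaces their equidistribution hypothesis by the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Peluse \cite{peluse} proved that linearly independent polynomials $P_1,\dots,P_m\in\Z[y]$ with zero constant term produce the expected number of patterns $x,x+P_1(y),\dots,x+P_m(y)$ in every subset of a finite field of large characteristic, up to a power saving error. Ackelsberg and Bergelson \cite{ab} found an analogue for fields of fixed characteristic. Here we determine exactly when such a statement holds over an arbitrary finite commutative ring with large residue fields.

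We write $\E_{x\in S}$ for the average over a finite set $S$, normalize $L^2(S)$ accordingly, and let $\D$ be the closed unit disk. Rings are commutative with $1\ne0$. For a finite ring $R$, put
\[
\lpf(R)=\min\{|R/\fm| : \fm\text{ is a maximal ideal of }R\}.
\]
For nonconstant monic $Q\in\F_p[t]$, let $\F_p[t]_Q=\F_p[t]/(Q)$ and $\lpf(Q)=\lpf(\F_p[t]_Q)$. The field $\F_q$, $q=p^k$, is identified with $\F_p[t]_Q$ for an irreducible $Q$ of degree $k$.

A family $P_1,\dots,P_m\in(\F_p[t])[y]$ is called \emph{good for irrational equidistribution} if, whenever $\alpha_1,\dots,\alpha_m\in\F_p((t^{-1}))$ do not all lie in $\F_p(t)$, the sequence $\sum_i\alpha_iP_i(y)$ equidistributes in $\F_p((t^{-1}))/\F_p[t]$ along every F{\o}lner sequence in $\F_p[t]$.

\begin{thm}[\cite{ab}, Theorem 1.11]\label{thm: AB}
If $P_1,\dots,P_m\in(\F_p[t])[y]$ is good for irrational equidistribution, then there is $\gamma>0$ such that, for all $q=p^k$ and $f_1,\dots,f_m:\F_q\to\D$,
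\[
\norm{L^2(\F_q)}{\E_{y\in\F_q}\prod_{i=1}^mf_i(x+P_i(y))-\prod_{i=1}^m\E_{z\in\F_q}f_i(z)}\ll_{P_1,\dots,P_m}q^{-\gamma}.
\]
\end{thm}

The extension to the rings $\F_p[t]_Q$ is described in \cite[Remark 1.12]{ab} as work in progress. The same authors later treated a single polynomial over finite principal ideal rings \cite{ab2}. For longer patterns, Bergelson and Best \cite{bb} handled independent integer polynomials over finite rings whose characteristic has no small prime factor, saving a power of its least prime factor. Kuca \cite{kuca} and He and Shao \cite{hs} obtained multidimensional versions over large prime fields. These results do not cover patterns with $m\ge2$ over rings of small characteristic that are not fields.

To see the difficulty, let $p$ be odd, $R=\F_p[t]/(\pi^N)$ with $\pi$ irreducible, and $P(y)=y+y^{2p}$. PET induction detects the highest order differences of a polynomial. Over a field these generate a subgroup of bounded index, which is what the proof of Theorem \ref{thm: AB} uses. In our example they lie in the subring of $p$th powers, whose index is unbounded, although the values of $P$ generate $R$. Thus lower order terms must be taken into account. Moreover, the estimates must not deteriorate with the number or the lengths of the local factors of $R$.

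\subsection{Main results}

For a map $P$ from a set to an abelian group, let $\gen P$ be the subgroup generated by all differences $P(y)-P(y')$.

\begin{defn}
A family $P_1,\dots,P_m\in R[y]$ is \emph{generating over $R$} if the map $\mathbf P=(P_1,\dots,P_m):R\to R^m$ satisfies $\gen{\mathbf P}=R^m$.
\end{defn}

\begin{thm}\label{thm: main}
For all $m,d\in\N$ there is $\gamma\in(0,1]$ with the following property. Let $R$ be a finite commutative ring, and let $P_1,\dots,P_m\in R[y]$ have degree at most $d$. If this family is generating over $R$, then for all $f_1,\dots,f_m:R\to\D$,
\begin{equation}\label{eq: main}
\norm{L^2(R)}{\E_{y\in R}\prod_{i=1}^mf_i(x+P_i(y))-\prod_{i=1}^m\E_{z\in R}f_i(z)}\ll_{m,d}\lpf(R)^{-\gamma}.
\end{equation}
If it is not generating, then the left hand side equals $1$ for some $f_1,\dots,f_m:R\to\D$.
\end{thm}

The constants depend neither on the characteristic nor on the coefficients. For quotients of $\F_p[t]$ we obtain the following.

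\begin{cor}\label{cor: moduli}
Let $P_1,\dots,P_m\in(\F_p[t])[y]$ have degree at most $d$. Let $\delta(Q)$ be the supremum of the left hand side of \eqref{eq: main} over $f_1,\dots,f_m:R\to\D$, where $R=\F_p[t]_Q$. The following are equivalent:
\begin{enumerate}[(i)]
\item the family is generating over $\F_p[t]_Q$ whenever $\lpf(Q)$ is sufficiently large;
\item $\delta(Q)\to0$ as $\lpf(Q)\to\infty$;
\item $\delta(Q)\ll_{P_1,\dots,P_m}\lpf(Q)^{-\gamma}$ for all $Q$, with $\gamma=\gamma(m,d)$ as in Theorem \ref{thm: main}.
\end{enumerate}
Every family that is good for irrational equidistribution satisfies these conditions.
\end{cor}

Restricting to irreducible $Q$ recovers Theorem \ref{thm: AB}. Condition (i) is strictly weaker than the hypothesis of that theorem; see Example \ref{eg: weaker}. The combinatorial form of Theorem \ref{thm: main} is as follows. A pattern is \emph{nontrivial} if its $m+1$ entries are distinct.

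\begin{cor}\label{cor: count}
Let $P_1,\dots,P_m\in R[y]$ be a generating family of degree at most $d$. For $A_0,\dots,A_m\subseteq R$, the number of $(x,y)\in R^2$ with $x\in A_0$ and $x+P_i(y)\in A_i$ for $1\le i\le m$ is
\[
|R|^{-(m-1)}\prod_{i=0}^m|A_i|+O_{m,d}\left(|A_0|^{1/2}|R|^{3/2}\lpf(R)^{-\gamma}\right).
\]
A set $A\subseteq R$ without nontrivial patterns has $|A|\ll_{m,d}|R|\lpf(R)^{-\gamma/(m+\frac12)}$.
\end{cor}

Theorem \ref{thm: main} is a special case of an estimate that allows several variables and several dimensions and makes no independence assumption.

\begin{defn}
For an abelian group $G$, let $\Pol_d(R^n,G)$ be the group of maps $P:R^n\to G$ of the form
\[
P(y)=c+\sum_{1\le|\alpha|\le d}\eta_\alpha(y^\alpha),
\]
where $c\in G$ and the $\eta_\alpha:(R,+)\to G$ are homomorphisms.
\end{defn}

\begin{thm}\label{thm: general}
For all $m,d,n\in\N$ there is $\gamma>0$ with the following property. Let $R$ be a finite commutative ring, $G$ a finite abelian group, and $P_1,\dots,P_m\in\Pol_d(R^n,G)$. Let $W=\gen{(P_1,\dots,P_m)}$, and let $J$ be the index of $W$ in $\gen{P_1}\times\dots\times\gen{P_m}$. Then for all $f_1,\dots,f_m:G\to\D$,
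\[
\norm{L^2(G)}{\E_{y\in R^n}\prod_{i=1}^mf_i(x+P_i(y))-\E_{w\in W}\prod_{i=1}^mf_i(x+P_i(0)+w_i)}\ll_{m,d,n}J\cdot\lpf(R)^{-\gamma}.
\]
\end{thm}

The case $J=1$ contains the asymptotic formulas of \cite{peluse,bb,kuca,hs} mentioned above. For instance, the direct sum condition in \cite[Theorem 1.1]{hs} is the condition $J=1$ for $R=\F_p$ with $p>d$. The case of bounded $J$ admits polynomials such as $y^p-y$, for which the conclusion of Theorem \ref{thm: AB} is false. Recall that an \emph{additive} polynomial is one of the form $\sum_ec_ey^{p^e}$.

\begin{cor}\label{cor: independent}
Let $P_1,\dots,P_m\in(\F_p[t])[y]$ have zero constant term and degree at most $d$. Suppose that $\sum_i\zeta_i\circ P_i\ne0$ whenever $\zeta_1,\dots,\zeta_m\in\F_p(t)[y]$ are additive and not all zero. Then every $A\subseteq\F_q$, $q=p^k$, without nontrivial patterns satisfies $|A|\ll_{P_1,\dots,P_m}q^{1-\gamma'}$, where $\gamma'=\gamma'(m,d)>0$.
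\end{cor}

The hypothesis holds, for example, if the prime-to-$p$ parts of the degrees of the $P_i$ are distinct.

\begin{rem}
(1) The error in \eqref{eq: main} has the correct form. Let $m=2$, and let $\F$ be a residue field of size $q=\lpf(R)$. The image of $\mathbf P$ in $\F^2$ has at most $q$ points, so by Parseval's identity some pair of characters makes the left hand side at least $(q+1)^{-1/2}$. We do not determine the best exponent. Our $\gamma$ comes from PET induction and is very small, and we do not know whether it can be taken independent of $d$.

(2) The factor $J$ cannot be omitted. Take $R=G=\F_p$ with $p$ odd, the family $y,2y,y^2$, and a nontrivial additive character $\chi$. For $f_1(x)=\chi(-2x^2)$, $f_2(x)=\chi(x^2)$ and $f_3(x)=\chi(-2x)$, the average over $y$ has modulus $1$, whereas the average over $W$ vanishes.
\end{rem}

\subsection{Proof strategy}

As in \cite{ab}, we separate the proof into an abstract criterion and the verification of its hypotheses. The criterion is a relative version of \cite[Theorem 1.14]{ab}. We prove it in Section \ref{sec: criterion} by the degree lowering method of Peluse and Prendiville \cite{peluse,pp}, using eigenfunctions along subgroups as in \cite{fk,kuca,hs}. The norms appearing below are defined in Subsection \ref{sec: box}.

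\begin{thm}\label{thm: criterion}
Let $G$ be a finite abelian group, $W\le G^m$, and $(a_1,\dots,a_m):Y\to W$ a map on a finite nonempty set. Let $H_l$ be the projection of $W$ to the $l$th coordinate, let $H_l^\circ\le H_l$ be the intersection of $W$ with the $l$th coordinate axis, and put $J=[H_1\times\dots\times H_m:W]$. Suppose that $C_0\ge1$, $s\in\N$ and $c_0,\eps\in(0,1]$ satisfy:
\begin{enumerate}[(i)]
\item for all $f_0,\dots,f_m:G\to\D$ and $1\le l\le m$,
\[
\left|\E_{x\in G}\E_{y\in Y}f_0(x)\prod_{i=1}^mf_i(x+a_i(y))\right|\le C_0\left(\norm{U^s(H_l^\circ)}{f_l}+\eps\right)^{c_0};
\]
\item $|\E_{y\in Y}\chi(a_1(y),\dots,a_m(y))|\le C_0\eps$ for every nontrivial character $\chi$ of $W$.
\end{enumerate}
Then for all $f_1,\dots,f_m:G\to\D$,
\[
\norm{L^2(G)}{\E_{y\in Y}\prod_{i=1}^mf_i(x+a_i(y))-\E_{w\in W}\prod_{i=1}^mf_i(x+w_i)}\ll J\eps^\gamma,
\]
where $\gamma>0$ and the implied constant depend only on $m,s,C_0,c_0$.
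\end{thm}

Most of the work goes into (i), which follows from the next theorem.

\begin{thm}\label{thm: control}
For all $m,d,n\in\N$ there are $C,c>0$ and $s\in\N$ such that the following holds. Let $R$ be a finite commutative ring, $G$ a finite abelian group, and $P_0,\dots,P_m\in\Pol_d(R^n,G)$. Put $\cK=(\gen{P_0-P_1},\dots,\gen{P_0-P_m})$. Then for all $f_0,\dots,f_m:G\to\D$,
\[
\left|\E_{x\in G}\E_{y\in R^n}\prod_{i=0}^mf_i(x+P_i(y))\right|\le C\left(\norm{\cK^s}{f_0}+\lpf(R)^{-1}\right)^c.
\]
\end{thm}

The algebraic input is proved in Section \ref{sec: phases}. We show that the group generated by the second differences of a polynomial is already generated by differencing in boundedly many generic directions, however large the ring is. The same argument gives (ii).

In Section \ref{sec: control} we combine this with PET induction \cite{pet}, ordered by derivational degree as in \cite{ab}, and with concatenation \cite{tz,kuca,kkl}. Each PET step introduces one unwanted subgroup. We remove it within the same step by a variant of the seminorm smoothing of Frantzikinakis and Kuca \cite{fk}, and this recovers the lower order terms. The main results are deduced in Sections \ref{sec: joint} and \ref{sec: saving}.

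\section{A relative joint ergodicity criterion}\label{sec: criterion}

For bounded nonnegative quantities $X,X'$, we write
\begin{equation}\label{eq: preceq}
X\preceq X'\qquad\text{if}\qquad X\le CJ^C(X'+\eps)^c
\end{equation}
with constants $C\ge1$ and $c\in(0,1]$. In this section the constants depend only on $m,s,C_0,c_0$. The relation is transitive, and $X\preceq X^k$ for fixed $k$. By Jensen's inequality, a family of such estimates with common constants may be averaged.

\subsection{Box norms}\label{sec: box}

Let $G$ be a finite abelian group. Write $\cC$ for complex conjugation, $\Delta_vf(x)=f(x+v)\ol{f(x)}$, and $\mathbb E(f|K)(x)=\E_{v\in K}f(x+v)$. For a list $\cK=(K_1,\dots,K_r)$ of subgroups, $\bv\in\cK$ means $\bv\in K_1\times\dots\times K_r$. Put $\Delta_\bv=\Delta_{v_1}\cdots\Delta_{v_r}$ and $\Sigma\bv=v_1+\dots+v_r$. For $r\ge1$, define
\[
\norm{\cK}{f}^{2^r}=\E_{x\in G}\E_{\bv\in\cK}\Delta_\bv f(x).
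\]
We join lists with commas, write $\cK^s$ for $s$ copies of $\cK$, and set $V+\cK=(V+K_1,\dots,V+K_r)$. The norm $U^s(H)$ corresponds to $s$ copies of $H$.

A \emph{cylinder product} on $\cK$ is a function $b(\bv)=b_1(\bv)\cdots b_r(\bv)$, where $b_a$ takes values in $\D$ and does not depend on $v_a$. If $r=0$, this means $b=1$. Thus for $f:G\to\D$ and fixed $x$, the function $\bv\mapsto\Delta_\bv f(x)$ is $f(x+\Sigma\bv)$ times a cylinder product. For $\bv^0,\bv^1\in\cK$ and $\omega\in\{0,1\}^r$, put $\bv^\omega=(v_1^{\omega_1},\dots,v_r^{\omega_r})$.

We use the following standard facts about nonempty lists $\cK,\cL$ of lengths $r,r'$; see \cite[Section 2.1]{kuca} and \cite[Appendix B]{gt}.
\begin{enumerate}[(B1)]
\item $\norm{\cK}{\cdot}$ is a seminorm, invariant under translation, conjugation, and reordering of $\cK$. It does not decrease if a subgroup is appended to $\cK$ or replaced by a smaller one. For a single subgroup, $\norm{K}{f}=\norm{L^2}{\mathbb E(f|K)}$.
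\item $\norm{\cK,\cL}{f}^{2^{r+r'}}=\E_{\bv\in\cK}\norm{\cL}{\Delta_\bv f}^{2^{r'}}$.
\item If $f$ is invariant under a subgroup $V$, then $\norm{\cK}{f}=\norm{V+\cK}{f}$.
\item For any function $\Theta$ and cylinder product $b$,
\[
\Big|\E_{\bv\in\cK}\Theta(\bv)b(\bv)\Big|^{2^r}\le\E_{\bv^0,\bv^1\in\cK}\prod_{\omega\in\{0,1\}^r}\cC^{|\omega|}\Theta(\bv^\omega).
\]
Consequently $|\E_{x,\bv}f(x+\Sigma\bv)b_x(\bv)|\le\norm{\cK}{f}$ for cylinder products $b_x$. Also, for functions $f_\omega:G\to\D$, we have $|\E_{x,\bv}\prod_\omega f_\omega(x+\omega\cdot\bv)|\le\min_\omega\norm{\cK}{f_\omega}$.
\end{enumerate}

\subsection{Difference interchange}

Part (a) of the next lemma is a form of the dual--difference interchange of \cite{pp}.

\begin{lem}\label{lem: interchange}
Let $\cK$ be a list of length $r\ge0$, and let $u_\bv:G\to\D$ for $\bv\in\cK$. Given $\bv^0,\bv^1\in\cK$ and a function $F$ on $G$, write
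\[
U=\prod_{\omega\in\{0,1\}^r}\cC^{|\omega|}u_{\bv^\omega},\qquad F^\square(x)=\prod_{\omega\in\{0,1\}^r}\cC^{|\omega|}F(x+\Sigma\bv^\omega).
\]
\begin{enumerate}[(a)]
\item If $g=\E_\theta F_\theta$ is an average of functions $F_\theta:G\to\D$, and the $b_x$ are cylinder products, then
\[
\Big|\E_{x,\bv}g(x+\Sigma\bv)b_x(\bv)\ol{u_\bv(x)}\Big|^{2^r}\le\E_{\bv^0,\bv^1}\Big|\E_{x,\theta}F_\theta^\square(x)\ol{U(x)}\Big|.
\]
\item If $u_\bv=\mathbb E(\Delta_\bv f|K)$ for some $f:G\to\D$ and $K\le G$, then $U$ is $K$-invariant, and for every list $\cL$ of length $r'\ge1$,
\[
\E_{\bv^0,\bv^1}\norm{\cL}{U}^{2^{r'}}\le\norm{\cK,\cL}{f}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $r=0$ the two sides agree. Otherwise use H\"older's inequality in $(x,\theta)$ and apply (B4) to $\Theta(\bv)=F_\theta(x+\Sigma\bv)\ol{u_\bv(x)}$.

(b) Invariance is clear. The left hand side is $\E_{\bv^0,\bv^1}\E_x\E_{\bw\in\cL}\Delta_\bw U(x)$. Expand just the factor
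\[
u_{\bv^0}(x+\Sigma\bw)=\E_{z\in K}\Delta_{\bv^0}f(x+z+\Sigma\bw).
\]
For fixed $x,z,\bv^1$, the resulting expression is $f(x+z+\Sigma\bv^0+\Sigma\bw)$ times a cylinder product in $(\bv^0,\bw)$. Now apply (B4).
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Put $a_0=0$ and
\[
\Lambda=\E_{x,y}\prod_{i=0}^mf_i(x+a_i(y)),\qquad\Lambda_W=\E_x\E_{w\in W}f_0(x)\prod_{i=1}^mf_i(x+w_i).
\]
Let $\cE_j$ be the set of functions $G\to\D$ whose restriction to each coset of $H_j$ is a scalar multiple of a character. This set is closed under products, translations and conjugation. We prove by induction on $l\in\{0,\dots,m\}$ that
\begin{equation}\label{eq: Sl}
|\Lambda-\Lambda_W|\preceq0\quad\text{whenever $f_0,\dots,f_m:G\to\D$ and $f_j\in\cE_j$ for all $j>l$.}
\end{equation}
The case $l=m$ gives $|\Lambda-\Lambda_W|\le\min(2,CJ^C\eps^c)\ll J\eps^{c/C}$. Since $f_0$ is arbitrary, the function in the conclusion has $L^1$ norm $O(\min(1,J\eps^{c/C}))$. It is bounded by $2$, so the theorem follows.

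Suppose $l=0$. For fixed $x$, the function $w\mapsto\prod_{i\ge1}f_i(x+w_i)$ is a multiple of a character of $W$, so \eqref{eq: Sl} follows from (ii).

Now let $l\ge1$, and assume \eqref{eq: Sl} for $l-1$. Write $H=H_l$ and $H^\circ=H_l^\circ$. The group $H/H^\circ$ embeds in $(\prod_iH_i)/W$, so $[H:H^\circ]\le J$. Define
\[
\cD(x)=\E_y\prod_{j\ne l}f_j(x+a_j(y)-a_l(y)),\qquad g=\tfrac12\left(\cD-\mathbb E(\cD|H^\circ)\right).
\]
It suffices to show that $\norm{L^2}{g}\preceq0$. Indeed, replacing $f_l$ by $\mathbb E(f_l|H^\circ)$ leaves $\Lambda_W$ unchanged and changes $\Lambda$ by at most $2\norm{L^2}{g}$. Furthermore, $\mathbb E(f_l|H^\circ)$ is the sum of the at most $J$ functions $x\mapsto\E_{v\in H}f_l(x+v)\ol{\chi(v)}$, where $\chi$ runs over the characters of $H/H^\circ$. Each of these lies in $\cE_l$, so the induction hypothesis applies to it.

Putting $\ol g$ in place of $f_l$ gives $\Lambda=2\norm{L^2}{g}^2$. Hence $\norm{L^2}{g}\preceq\norm{U^s(H^\circ)}{g}$ by (i). As $\norm{U^1(H^\circ)}{g}=0$, it remains to prove that
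\begin{equation}\label{eq: lowering}
\norm{U^{r+2}(H^\circ)}{g}\preceq\norm{U^{r+1}(H^\circ)}{g}\qquad(0\le r\le s-2).
\end{equation}

Let $\cK$ consist of $r$ copies of $H^\circ$. The terms averaged in (B2) are nonnegative, so we may enlarge two subgroups in turn to obtain
\[
\norm{U^{r+2}(H^\circ)}{g}^{2^{r+2}}\le J^2\E_{\bv\in\cK}\norm{H,H}{\Delta_\bv g}^4.
\]
Choose a character $\chi_{\bv,x}$ of $H$, depending only on $\bv$ and $x+H$, that maximizes the modulus of
\[
u_\bv(x)=\E_{w\in H}\Delta_\bv g(x+w)\ol{\chi_{\bv,x}(w)}.
\]
Then $u_\bv(x+w)=u_\bv(x)\chi_{\bv,x}(w)$ for $w\in H$, so $u_\bv\in\cE_l$. Parseval's identity on each coset gives
\[
\norm{H,H}{\Delta_\bv g}^4\le\norm{L^2}{u_\bv}^2=\E_x\Delta_\bv g(x)\ol{u_\bv(x)}.
\]

The function $g$ is an average of translates of $\pm\cD$. Apply Lemma \ref{lem: interchange}(a), with $\theta$ recording the sign, the translation, and $y$. For each sign and translation, the average on the right is an instance of $\Lambda$ with $\ol U\in\cE_l$ in position $l$ and with members of $\cE_j$ in the positions $j>l$. The corresponding $\Lambda_W$ has modulus at most $\norm{H^\circ}{U}$. The induction hypothesis therefore yields
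\begin{equation}\label{eq: U}
\norm{U^{r+2}(H^\circ)}{g}\preceq\E_{\bv^0,\bv^1}\norm{H^\circ}{U}^2.
\end{equation}

Put $\psi_x=\prod_{\omega\ne\mathbf0}\cC^{|\omega|}\chi_{\bv^\omega,x}$. Then $\mathbb E(U|H^\circ)(x)=0$ unless $\ol{\chi_{\bv^0,x}}=\psi_x$ on $H^\circ$. In the latter case,
\[
|\mathbb E(U|H^\circ)(x)|^2\le|u_{\bv^0}(x)|^2\le\E_{w'\in H}\Big|\E_{w\in H^\circ}\Delta_{\bv^0}g(x+w'+w)\psi_x(w)\Big|^2.
\]
Since $\psi_x$ depends on $x$ only through $x+H$, averaging over $x$ and expanding the square gives
\[
\norm{H^\circ}{U}^2\le\E_{w\in H^\circ}\E_x\Delta_{\bv^0}\Delta_wg(x)\,\psi_x(w).
\]
If $r=0$, the right hand side is $\norm{H^\circ}{g}^2$. If $r\ge1$, then $\psi_x(w)$ is a cylinder product in $\bv^0$ for fixed $x,w,\bv^1$. By (B4) and (B2), the average over $\bv^0$ is then at most
\[
\E_{w\in H^\circ}\norm{\cK}{\Delta_wg}\le\norm{U^{r+1}(H^\circ)}{g}^2.
\]
Together with \eqref{eq: U}, this proves \eqref{eq: lowering}.
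\end{proof}

\section{Polynomial phases over finite rings}\label{sec: phases}

In this section $R$ is a finite ring with $q=\lpf(R)\ge(d+1)^2$, and $\T=\mathbb R/\Z$. For a map $P$ on $R^n$, put $P^h(y)=P(y+h)$ and $\partial_hP=P^h-P$. The \emph{derivational degree} $\ddeg P$ is the least $k\ge0$ for which all $(k+1)$-fold differences of $P$ vanish. By the binomial theorem, $\Pol_d(R^n,G)$ is closed under translation, and its members have derivational degree at most $d$. Composition with a homomorphism $G\to G'$ maps it into $\Pol_d(R^n,G')$.

\subsection{Separating monomials}

Interpolation at integer points cannot separate monomials in small characteristic. We use idempotents instead.

\begin{lem}\label{lem: separate}
Suppose that $R$ is local, with residue characteristic $p$. Call $a,b\in S=\{1,\dots,d\}^\nu$ equivalent if $a=p^eb$ for some $e\in\Z$. For each equivalence class $S'$, there are finitely many $\tau_l\in R^\nu$ and $n_l\in\Z$ such that $\sum_ln_l\tau_l^a$ equals $1$ for $a\in S'$ and $0$ for $a\in S\setminus S'$.
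\end{lem}
\begin{proof}
Let $\fm$ be the maximal ideal and $\F=R/\fm$, with $|\F|=q=p^f$. The additive span $\mathcal A$ of the vectors $(\tau^a)_{a\in S}$, $\tau\in R^\nu$, is a subring of $R^S$. For $g\in\mathcal A$ and $a,pa\in S$, we have $g_{pa}\equiv g_a^p\pmod\fm$. Hence whether $g_a$ is a unit depends only on the class of $a$.

Fix $a\in S'$ and $b\notin S'$. We claim that some $g\in\mathcal A$ has $g_a\notin\fm$ and $g_b\in\fm$. If not, then $g_b\bmod\fm\mapsto g_a\bmod\fm$ is a well defined additive map. It extends to an $\F_p$-linear map on $\F$, which has the form $x\mapsto\sum_{e=0}^{f-1}c_ex^{p^e}$. Thus $\tau^a=\sum_ec_e\tau^{p^eb}$ on $(\F^\times)^\nu$. By linear independence of characters, some $e$ satisfies
\[
a\equiv p^eb\quad\text{and}\quad b\equiv p^{f-e}a\pmod{q-1}
\]
in each coordinate. One of $p^e,p^{f-e}$ is at most $\sqrt q$, and $d\sqrt q\le q-1$. So one of the two congruences is an equality, contrary to the choice of $b$.

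Multiplying these elements $g$ over all $b\notin S'$ gives an element of $\mathcal A$ whose coordinates are units on $S'$ and nilpotent elsewhere. A suitable power of it is the indicator of $S'$.
\end{proof}

\subsection{Degenerate directions}

For a maximal ideal $\fm$ of residue characteristic $p$, let $\mathcal V_\fm$ be the span over $R/\fm$ of the monomials $X_i^{p^e}$ with $1\le i\le n$ and $1\le p^e\le d^2$. In the rest of this section, a bar denotes reduction modulo $\fm$.

\begin{prop}\label{prop: radical}
Let $\phi\in\Pol_d(R^n,\T)$ have $k=\ddeg\phi\ge2$. There are a maximal ideal $\fm$ and a nonzero $L\in\mathcal V_\fm$ such that $L(\bar h)=0$ for every $h\in R^n$ with $\ddeg\partial_h\phi\le k-2$.
\end{prop}
\begin{proof}
Some $(k-2)$-fold difference $\psi=c+\sum_\alpha\lambda_\alpha(y^\alpha)$ of $\phi$ has derivational degree exactly $2$. Then
\[
B(h,y)=\partial_h\partial_y\psi(0)=\sum_\alpha\lambda_\alpha\left((h+y)^\alpha-h^\alpha-y^\alpha\right)
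\]
is nonzero, symmetric and biadditive. If $\ddeg\partial_h\phi\le k-2$, then $B(h,\cdot)=0$.

Write $R$ as a product of local rings $R_\fm$. Every monomial in $B$ involves both $h$ and $y$, so $B(R_\fm^n,R_{\fm'}^n)=0$ for $\fm\ne\fm'$. Thus $B$ is nonzero on some $R_\fm^n\times R_\fm^n$, and for $y\in R_\fm^n$ the value $B(h,y)$ depends on $h$ only through its $\fm$-component. We may therefore assume that $R$ is local, with residue field $\F$ of characteristic $p$.

Let $\be_1,\dots,\be_n$ be the standard basis, and put $B_{ij}(u,v)=B(u\be_i,v\be_j)$. The binomial theorem gives
\[
B_{ij}(u,v)=\sum_{a,b=1}^d\lambda^{ij}_{ab}(u^av^b),\qquad\lambda^{ij}_{ab}=\lambda^{ji}_{ba},
\]
with homomorphisms $\lambda^{ij}_{ab}:R\to\T$. Take $n_l,\tau_l$ from Lemma \ref{lem: separate} for $\nu=1$ and the class of $1$. Since $\sum_ln_l\tau_l=1$, biadditivity gives
\[
B_{ij}(u,v)=\sum_{l,l'}n_ln_{l'}B_{ij}(\tau_lu,\tau_{l'}v).
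\]
On the right, only the terms in which $a$ and $b$ are both powers of $p$ survive. Let $E=\lfloor\log_pd\rfloor$. For $|e|\le E$, let $B_{ij,e}$ be the sum of the surviving terms with $a=p^eb$, so that $B_{ij}=\sum_eB_{ij,e}$.

By Lemma \ref{lem: separate} with $\nu=2$, each $B_{ij,e}$ is an integer combination of forms $B_{ij}(\tau u,\tau'v)$, and is therefore biadditive. From its defining formula,
\[
B_{ij,e}(u,v)=\begin{cases}\Psi_{ij,e}(u^{p^e}v),&e\ge0,\\ \Psi_{ij,e}(uv^{p^{-e}}),&e<0,\end{cases}
\]
where $\Psi_{ij,e}$ is the homomorphism $B_{ij,e}(1,\cdot)$ in the first case and $B_{ij,e}(\cdot,1)$ in the second. By symmetry, $\Psi_{ij,e}=\Psi_{ji,-e}$.

Let $\ell\ge0$ be maximal such that some $\Psi_{ij,e}$ is nonzero on $\fm^\ell$. Using the symmetry, fix $j$ and $z\in\fm^\ell$ such that $\Psi_{ij,e}(z)\ne0$ for some $i$ and some $e\ge0$. The homomorphisms
\[
w\mapsto\Psi_{ij,e}(zw)\quad(e\ge0),\qquad w\mapsto\Psi_{ij,e}(z^{p^{-e}}w)\quad(e<0)
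\]
vanish on $\fm$ by the choice of $\ell$. They thus have the form $w\mapsto p^{-1}\Tr(c_{i,e}\bar w)$, where $\Tr$ is the trace from $\F$ to $\F_p$ and the $c_{i,e}\in\F$ are not all zero. The trace is invariant under Frobenius, so for all $h\in R^n$ and $v\in R$,
\[
B(h,zv\be_j)=p^{-1}\Tr\left(L(\bar h)\bar v^{p^E}\right),\qquad L(X)=\sum_{i=1}^n\sum_{|e|\le E}c_{i,e}^{\,p^{E+\min(e,0)}}X_i^{p^{E+e}}.
\]
Here $L$ is a nonzero member of $\mathcal V_\fm$. If $B(h,\cdot)=0$, nondegeneracy of the trace form gives $L(\bar h)=0$.
\end{proof}

\subsection{Exponential sums and generic directions}

We use the Schwartz--Zippel bound: a nonzero polynomial of degree at most $d^2$ over a finite field $\F$ vanishes on at most a proportion $d^2/|\F|$ of $\F^n$.

\begin{cor}\label{cor: gap}
If $\phi\in\Pol_d(R^n,\T)$ is a nonconstant function, then $|\E_y\exp(2\pi i\phi(y))|\ll_dq^{-2^{-d}}$.
\end{cor}
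\begin{proof}
Let $\beta_k$ be the largest modulus of such an average with $1\le\ddeg\phi\le k$. Then $\beta_1=0$. If $\ddeg\phi=k\ge2$, Proposition \ref{prop: radical} shows that $\ddeg\partial_h\phi=k-1$ for all but a proportion $d^2/q$ of the $h$. Hence
\[
\Big|\E_y\exp(2\pi i\phi(y))\Big|^2=\E_h\E_y\exp(2\pi i\partial_h\phi(y))\le d^2/q+\beta_{k-1}.
\]
By induction, $\beta_k\ll_dq^{-2^{1-k}}$.
\end{proof}

For $P\in\Pol_d(R^n,G)$, let $\Gamma(P)=\sum_{h\in R^n}\gen{\partial_hP}$. This is the subgroup generated by the second differences of $P$.

\begin{cor}\label{cor: generic}
Let $T=nd^2$. There is a set $Z\subseteq R^n$ with $|Z|\ge(q/d^2)^{1/T}$ such that, for every finite abelian group $G$, every $P\in\Pol_d(R^n,G)$, and all distinct $z_0,\dots,z_T\in Z$,
\[
\sum_{l=1}^T\gen{\partial_{z_l-z_0}P}=\Gamma(P).
\]
\end{cor}
\begin{proof}
Let $N=\lceil(q/d^2)^{1/T}\rceil$. Fix $\fm$, and put $\F=R/\fm$ and $T_\fm=\dim\mathcal V_\fm\le T$. For $z\in\F^n$, let $\iota(z)\in\F^{T_\fm+1}$ list the values at $z$ of $1$ and of the monomials spanning $\mathcal V_\fm$. We choose $N$ points successively so that any $T_\fm+1$ or fewer of their images are linearly independent. After $N'\ge1$ choices, the next image must avoid at most $(N')^T$ proper subspaces. Each excludes at most a proportion $d^2/q$ of $\F^n$, so a choice is possible as long as $N'<N$. No nonzero $L\in\mathcal V_\fm$ takes the same value at $T+1$ of the chosen points. By the Chinese remainder theorem, there is a set $Z$ of $N$ points of $R^n$ that reduces to the chosen sequence modulo every $\fm$.

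Suppose that a homomorphism $\lambda:G\to\T$ vanishes on the left hand side, and put $\phi=\lambda\circ P$. Each $\partial_{z_l-z_0}\phi$ is constant. If $\ddeg\phi\ge2$, then Proposition \ref{prop: radical} gives a nonzero $L\in\mathcal V_\fm$ with $L(\bar z_0)=\dots=L(\bar z_T)$, which is impossible. So $\ddeg\phi\le1$, and $\lambda$ vanishes on $\Gamma(P)$. The result follows by duality.
\end{proof}

\section{Box norm estimates}\label{sec: control}

We now prove Theorem \ref{thm: control}. We may assume that $q=\lpf(R)\ge(d+1)^2$, since otherwise a large $C$ suffices. In this section $\preceq$ is the relation \eqref{eq: preceq} with $J=1$ and $\eps=1/q$. Its constants depend only on $d$, $n$, and the number of polynomials involved. The same is true of the integer $s$, which may increase from line to line.

\subsection{Concatenation}

The next lemma is a variant of the concatenation estimates in \cite{kuca,kkl}, which are quantitative forms of results in \cite{tz}.

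\begin{lem}\label{lem: concat}
Let $\cK_i=(\cL_i,K_i)$, $i\in I$, be finitely many lists of length $r\ge1$, with last entries $K_i$. For $f:G\to\D$,
\[
\Big(\E_{i\in I}\norm{\cK_i}{f}\Big)^{8^r}\le\E_{i,j\in I}\norm{\cL_i,\,K_i+\cK_j}{f}.
\]
\end{lem}
\begin{proof}
Put $\cD_i(x)=\E_{\bw\in\cK_i}\prod_{\omega\ne\mathbf0}\cC^{|\omega|+1}f(x+\omega\cdot\bw)$. Then $\E_xf\ol{\cD_i}=\norm{\cK_i}{f}^{2^r}$, so the Jensen and Cauchy--Schwarz inequalities give
\[
\Big(\E_i\norm{\cK_i}{f}\Big)^{2^{r+1}}\le\Big\|\E_i\cD_i\Big\|_{L^2}^2\le\E_{i,j}\Big|\E_x\cD_j\ol{\cD_i}\Big|.
\]
Fix $i,j$, and put $u_\bv=\mathbb E(\Delta_\bv f|K_i)$ for $\bv\in\cL_i$. Expand $\cD_i$, substitute $w_a=-v_a$ for $a<r$, and shift $x$ by $\Sigma\bv$. This gives
\[
\E_x\cD_j\ol{\cD_i}=\E_x\E_{\bv\in\cL_i}\cD_j(x+\Sigma\bv)b_x(\bv)\ol{u_\bv(x)}
\]
with cylinder products $b_x$. Apply Lemma \ref{lem: interchange}(a) with $g=\cD_j$ and $\theta=\bw\in\cK_j$. The function $F_\theta^\square$ has the form $\prod_{\omega\ne\mathbf0}f_\omega(x+\omega\cdot\bw)$, so (B4) and (B3) give
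\[
\Big|\E_x\cD_j\ol{\cD_i}\Big|^{2^{r-1}}\le\E_{\bv^0,\bv^1}\norm{\cK_j}{U}=\E_{\bv^0,\bv^1}\norm{K_i+\cK_j}{U}.
\]
By Lemma \ref{lem: interchange}(b), the $2^r$th power of the right hand side is at most $\norm{\cL_i,K_i+\cK_j}{f}$. Averaging over $i,j$ finishes the proof.
\end{proof}

\begin{prop}\label{prop: concat}
Let $A_a,B_a\in\Pol_d(R^n,G)$ for $1\le a\le r$. Put
\[
K_a(h)=\gen{A_a^h-B_a},\qquad M_a=\gen{A_a-B_a}+\Gamma(A_a).
\]
Then for $f:G\to\D$,
\[
\E_{h\in R^n}\norm{K_1(h),\dots,K_r(h)}{f}\preceq\norm{(M_1,\dots,M_r)^s}{f}.
\]
\end{prop}
\begin{proof}
Take $Z$ and $T$ from Corollary \ref{cor: generic}. It suffices to bound the average over each translate $Z'$ of $Z$.

Let $h_0,\dots,h_T\in Z'$ be distinct. The group $\sum_lK_a(h_l)$ contains $\gen{A_a^{h_l}-A_a^{h_0}}=\gen{\partial_{h_l-h_0}A_a}$ for each $l$, so it contains $\Gamma(A_a)$. Since $A_a-B_a=(A_a^{h_0}-B_a)-\partial_{h_0}A_a$, we conclude that
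\begin{equation}\label{eq: contains}
K_a(h_0)+\dots+K_a(h_T)\supseteq M_a.
\end{equation}

Consider averages over $(h_1,\dots,h_N)\in(Z')^N$ of box norms in which each subgroup has the form $\sum_{(a,l)\in S}K_a(h_l)$ for a fixed nonempty $S\subseteq\{1,\dots,r\}\times\{1,\dots,N\}$. Call $|S|$ the depth of that entry. The average we start with has $N=1$ and all depths equal to $1$. Place an entry of minimal depth last and apply Lemma \ref{lem: concat}. We get an average of the same kind over $(Z')^{2N}$. The chosen entry is replaced by entries of strictly greater depth, and all other entries are unchanged.

After a number of steps depending only on $r$ and $T$, all depths exceed $rT$. Each $S$ then contains $T+1$ pairs with the same first coordinate. If $h_1,\dots,h_N$ are distinct, \eqref{eq: contains} shows that every entry contains some $M_a$, so the norm is at most $\norm{(M_1,\dots,M_r)^s}{f}$ by (B1). The remaining tuples have proportion at most $N^2/|Z|\preceq0$.
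\end{proof}

\subsection{Weights}

Let $\cP=(P_0,\dots,P_m)$, $m\ge1$, be a family in $\Pol_d(R^n,G)$, with repetitions allowed. For $P\in\Pol_d(R^n,G)$, define $w(\cP,P)=(w_1,\dots,w_d)$ as follows. Among the members with $\ddeg(P_j-P)=k$, identify two if their difference has derivational degree less than $k$, and let $w_k$ be the number of classes. Weights are compared at the largest index where they differ. This is a well-ordering.

A \emph{pivot} of $\cP$ is a member $P_j$, $j\ge1$, for which $\ddeg(P_0-P_j)$ is maximal. Its weight is $w(\cP,P_j)$.

\begin{lem}\label{lem: weight}
Suppose that $m\ge2$, that $P_m=0$ is a pivot of $\cP$, and that $P_0,\dots,P_{m-1}$ are nonconstant. For each $h\in R^n$, both
\begin{align*}
\cP_h&=(P_0,P_1,\dots,P_{m-1},P_0^h,P_1^h,\dots,P_{m-1}^h),\\
\cP_h'&=(P_0,P_1,\dots,P_{m-1},P_1^h,\dots,P_{m-1}^h)
\end{align*}
have a pivot of weight less than $w(\cP,0)$.
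\end{lem}
\begin{proof}
Let $\cQ$ be either family, and let $k=\ddeg P_0$. Since $0$ is a pivot of $\cP$, all members of $\cQ$ have derivational degree between $1$ and $k$. Also $w(\cQ,0)=w(\cP,0)$, because $\ddeg(P_j^h-P_j)<\ddeg P_j$ for $j<m$.

If $\ddeg(P-P_0)<k$ for every $P\in\cQ$, then the weight of any pivot of $\cQ$ vanishes at all indices at least $k$, and we are done. Otherwise, among the $P\in\cQ$ with $\ddeg(P-P_0)=k$, choose $P_*$ with $e=\ddeg P_*$ minimal. This is a pivot. The members with $\ddeg(P-P_0)<k$ have derivational degree $k$, so $e$ is minimal over all of $\cQ$. Subtracting $P_*$ preserves the classes in degrees above $e$ and removes exactly one class in degree $e$. Hence $w(\cQ,P_*)<w(\cQ,0)$.
\end{proof}

\subsection{The induction}

Write
\[
\Lambda_\cP(f_0,\dots,f_m)=\E_{x,y}\prod_{i=0}^mf_i(x+P_i(y)),\qquad N_\cP(g)=\sup_{f_1,\dots,f_m:G\to\D}|\Lambda_\cP(g,f_1,\dots,f_m)|.
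\]
All functions below take values in $\D$.

\begin{proof}[Proof of Theorem \ref{thm: control}]
We must show that $N_\cP(f_0)\preceq\norm{\cK^s}{f_0}$. We induct on the weight of a pivot, treating all $m$ simultaneously. Families of bounded size have only finitely many possible weights, so the constants supplied by the induction hypothesis are uniform.

If some $P_0-P_j$, $j\ge1$, is constant, then $\cK$ contains the trivial subgroup, and $N_\cP(f_0)\le\norm{L^2}{f_0}\le\norm{\cK}{f_0}$. This covers weight zero. Otherwise, shift $x$ and relabel so that the pivot is $P_m=0$. If another $P_j$ is constant, we absorb the corresponding function into $f_m$. This changes neither the weight nor the set of subgroups in $\cK$. If now $m=1$, Parseval's identity and Corollary \ref{cor: gap} give
\[
N_\cP(f_0)\le\Big\|\E_yf_0(x+P_0(y))\Big\|_{L^2}\le\norm{\gen{P_0}}{f_0}+O_d\big(q^{-2^{-d}}\big).
\]
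We may thus assume the hypotheses of Lemma \ref{lem: weight}, so that the theorem holds for $\cP_h$ and $\cP_h'$. Put $\Gamma=\Gamma(P_0)$, and note that $\gen{P_0}$ is an entry of $\cK$.

\medskip
\noindent\emph{Step 1: control with one extra subgroup.}
The subgroups attached to $\cP_h'$ are $\gen{P_0-P_j}$ and $\gen{P_j^h-P_0}$ for $1\le j<m$. The family $\cP_h$ has the additional subgroup $\gen{P_0^h-P_0}$. Apply the induction hypothesis and then Proposition \ref{prop: concat}, with the pairs $(A,B)=(0,P_0-P_j)$ and $(P_j,P_0)$. By (B1), every $g$ satisfies
\begin{equation}\label{eq: derived}
\E_hN_{\cP_h'}(g)\preceq\norm{\cK^s}{g},\qquad\E_hN_{\cP_h}(g)\preceq\norm{\cK^s,\Gamma^s}{g}.
\end{equation}
Given $f_0,\dots,f_m$, put $S(x)=\E_y\prod_{j<m}f_j(x+P_j(y))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: CS}
|\Lambda_\cP(f_0,\dots,f_m)|^2\le\norm{L^2}{S}^2=\E_h\E_{x,y}\prod_{j=0}^{m-1}f_j(x+P_j(y))\ol{f_j(x+P_j^h(y))}.
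\end{equation}
Therefore every $g$ satisfies
\begin{equation}\label{eq: step1}
N_\cP(g)\preceq\norm{\cK^s,\Gamma^s}{g}.
\end{equation}

\medskip
\noindent\emph{Step 2: invariant functions.}
We claim that
\begin{equation}\label{eq: step2}
N_\cP(g)\preceq\norm{\cK^s}{g}\qquad\text{if $g$ is $\Gamma$-invariant.}
\end{equation}
Put $A(h)=P_0(h)-P_0(0)$. Then $P_0^h(y)\equiv P_0(y)+A(h)\pmod\Gamma$. In particular, $A$ induces a surjective homomorphism $R^n\to\gen{P_0}/\Gamma$. When $f_0=g$, the two factors with $j=0$ in \eqref{eq: CS} combine into $\ol{\Delta_{A(h)}g}(x+P_0(y))$. Hence
\[
N_\cP(g)^2\le\E_hN_{\cP_h'}\big(\ol{\Delta_{A(h)}g}\big).
\]
Apply the induction hypothesis for each $h$. The function $\Delta_{A(h)}g$ is $\Gamma$-invariant, and
\[
\gen{P_j^h-P_0}+\Gamma=\gen{P_j^h-P_0^h}+\Gamma=\gen{P_j-P_0}+\Gamma.
\]
So (B3) removes the dependence of the subgroups on $h$. Using (B1) and (B2), we get
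\[
N_\cP(g)\preceq\E_h\norm{\cK^s}{\Delta_{A(h)}g}=\E_{v\in\gen{P_0}}\norm{\cK^s}{\Delta_vg}\preceq\norm{\cK^{s+1}}{g}.
\]

\medskip
\noindent\emph{Step 3: dual functions.}
Next we claim that
\begin{equation}\label{eq: step3}
\norm{L^2}{g}\preceq\norm{\cK^s}{g}\qquad\text{if}\quad g(x)=\E_y\prod_{j=1}^mg_j(x+P_j(y)-P_0(y)).
\end{equation}
Since $\norm{L^2}{g}^2=\Lambda_\cP(\ol g,g_1,\dots,g_m)$, estimate \eqref{eq: step1} gives $\norm{L^2}{g}\preceq\norm{\cK^s,\Gamma^s}{g}$. Let $\cL$ be any list of bounded length $r$, and put $u_\bv=\mathbb E(\Delta_\bv g|\Gamma)$ for $\bv\in\cL$. Then
\[
\norm{\cL,\Gamma}{g}^{2^{r+1}}=\E_{x,\bv}\Delta_\bv g(x)\ol{u_\bv(x)}.
\]
Apply in turn Lemma \ref{lem: interchange}(a) with $\theta=y$, estimate \eqref{eq: step2} for the $\Gamma$-invariant function $\ol U$, and Lemma \ref{lem: interchange}(b):
\[
\norm{\cL,\Gamma}{g}\preceq\E_{\bv^0,\bv^1}\left|\Lambda_\cP(\ol U,g_1^\square,\dots,g_m^\square)\right|\preceq\E_{\bv^0,\bv^1}\norm{\cK^s}{U}\preceq\norm{\cL,\cK^s}{g}.
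\]
This replaces one copy of $\Gamma$ by boundedly many copies of $\cK$. Doing so for each copy of $\Gamma$ in \eqref{eq: step1} proves \eqref{eq: step3}.

\medskip
\noindent\emph{Step 4: arbitrary functions.}
Return to $f_0,\dots,f_m$ and $S$. Let $g$ be the function in \eqref{eq: step3} with $g_j=f_j$ for $1\le j<m$ and $g_m=\ol S$. Then $\norm{L^2}{S}^2=\E_xf_0g\le\norm{L^2}{g}$. By \eqref{eq: CS} and \eqref{eq: step3},
\[
|\Lambda_\cP(f_0,\dots,f_m)|\preceq\norm{\cL}{g},
\]
where $\cL$ consists of boundedly many copies of $\cK$. Let $r$ be its length. Expanding $S$ shows that $\ol{g(x)}=\E_{y,h}F_{y,h}(x-P_0(y+h))$, where
\[
F_{y,h}(x)=f_0(x+P_0(y))\prod_{j=1}^{m-1}f_j(x+P_j(y))\ol{f_j(x+P_j^h(y))}.
\]
By the triangle inequality, translation invariance, and Jensen's inequality,
\[
\norm{\cL}{g}^{2^r}\le\E_{y,h}\norm{\cL}{F_{y,h}}^{2^r}=\E_{\bv\in\cL}\E_h\E_{x,y}\Delta_\bv F_{y,h}(x)\le\E_{\bv\in\cL}\E_hN_{\cP_h'}(\Delta_\bv f_0).
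\]
Finally, the first estimate in \eqref{eq: derived} and (B2) give
\[
\E_{\bv\in\cL}\E_hN_{\cP_h'}(\Delta_\bv f_0)\preceq\E_{\bv\in\cL}\norm{\cK^s}{\Delta_\bv f_0}\preceq\norm{\cL,\cK^s}{f_0}.
\]
The last list consists of boundedly many copies of $\cK$, so the induction is complete.
\end{proof}

\section{Asymptotic joint ergodicity over finite rings}\label{sec: joint}

\begin{proof}[Proof of Theorem \ref{thm: general}]
We may assume that $q=\lpf(R)\ge(d+1)^2$ and, after translating the $f_i$, that $P_i(0)=0$. We apply Theorem \ref{thm: criterion} with $Y=R^n$, $a_i=P_i$ and $\eps=q^{-2^{-d}}$. Here $H_i=\gen{P_i}$.

Put $P_0=0$ and $w_0=0$. For $l\ge1$ and $j\ne l$, the group $\gen{P_l-P_j}$ is the image of $W$ under $w\mapsto w_l-w_j$, so it contains $H_l^\circ$. Condition (i) thus follows from (B1) and Theorem \ref{thm: control}, applied with $P_l$ listed first. A nontrivial character of $W$ extends to $G^m$. Its composition with $(P_1,\dots,P_m)$ is nonconstant by the definition of $W$, so Corollary \ref{cor: gap} gives (ii).
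\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For a generating family, apply Theorem \ref{thm: general} with $G=R$, $W=R^m$ and $J=1$. For any other family, some nontrivial character $(\chi_1,\dots,\chi_m)$ of $R^m$ is trivial on $\gen{\mathbf P}$. With $f_i=\chi_i$, the product $\prod_if_i(x+P_i(y))$ has modulus $1$ and does not depend on $y$, while the product of the means is zero.
\end{proof}

For $\alpha\in\F_p((t^{-1}))$, let $\res\alpha$ be the coefficient of $t^{-1}$. The homomorphisms $\F_p[t]_Q\to\F_p$ are the maps $x\mapsto\res(ux/Q)$ with $u\in\F_p[t]_Q$.

\begin{proof}[Proof of Corollary \ref{cor: moduli}]
The two parts of Theorem \ref{thm: main} give (i)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i), and (iii)$\Rightarrow$(ii) is clear. For the last assertion we follow the compactness argument of \cite[Section 4]{ab}. Let $\mathcal A$ be the closed subgroup of $(\F_p((t^{-1}))/\F_p[t])^m$ consisting of those $\alpha$ with
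\[
\res\sum_{i=1}^m\alpha_i(P_i(y)-P_i(0))=0\qquad\text{for all }y\in\F_p[t].
\]
If (i) fails, then $\mathcal A$ contains nonzero points $(u_1/Q,\dots,u_m/Q)$ with $\lpf(Q)$ arbitrarily large. So $\mathcal A$ is an infinite compact group, and hence uncountable. It therefore contains a point $\alpha$ with an irrational coordinate. The sequence $\sum_i\alpha_iP_i(y)$ has constant residue, so it is not equidistributed.
\end{proof}

\begin{eg}\label{eg: weaker}
Let $p=2$ and $P(y)=t^2y^2+y^3+ty^6$. Then $P(y)=\eta(ty,y^3)$ for the additive map $\eta(u,v)=u^2+tv^2+v$. Since $t^{2j}=\eta(t^j,0)$ and $t^{2j+1}=\eta(0,t^j)+t^j$, induction shows that $\eta$ maps $\F_2[t]^2$ onto $\F_2[t]$. The family $y,y^3$ is good for irrational equidistribution by \cite[Example 1.9]{ab}, so it is generating over $\F_2[t]_Q$ when $\lpf(Q)$ is large. For such $Q$ the element $t$ is a unit. Hence $P$ satisfies condition (i) of Corollary \ref{cor: moduli}.

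On the other hand, $\alpha=\sum_{k\ge0}t^{-2^k}$ is irrational, and $\res(\alpha t^j)=1$ exactly when $j+1$ is a power of $2$. It follows that $\res(\alpha u^2)=u(0)$ and $\res(\alpha(tv^2+v))=0$ for all $u,v\in\F_2[t]$. Thus $\res(\alpha P(y))=0$ for all $y$, and $P$ is not good for irrational equidistribution.
\end{eg}

\section{Power saving bounds}\label{sec: saving}

\begin{proof}[Proof of Corollary \ref{cor: count}]
Let $q=\lpf(R)$. Take $f_i=1_{A_i}$ in \eqref{eq: main}, pair with $1_{A_0}$, and multiply by $|R|^2$. Since $\norm{L^2}{1_{A_0}}=(|A_0|/|R|)^{1/2}$, the Cauchy--Schwarz inequality gives the count.

Put $P_0=0$. For $i\ne j$ we have $\gen{P_i-P_j}=R$, so $P_i-P_j$ is nonconstant modulo any maximal ideal. It therefore vanishes for at most a proportion $d/q$ of the $y\in R$. If $A$ has density $\alpha$ and contains only trivial patterns, we obtain
\[
\alpha^{m+1}\ll_{m,d}\alpha q^{-1}+\alpha^{1/2}q^{-\gamma}\ll\alpha^{1/2}q^{-\gamma},
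\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: independent}]
Implied constants may depend on the $P_i$, and we may assume that $q$ is large. We first show that $W=\gen{\mathbf P}$ has bounded index in $\F_q^m$.

Let $I$ be the set of integers $1\le r\le d$ prime to $p$, and write $P_i(y)=\sum_{r\in I}\eta_{ir}(y^r)$ with $\eta_{ir}$ additive. The additive polynomials over $\F_p(t)$ form a ring under addition and composition. By hypothesis, the rows of $(\eta_{ir})$ are left linearly independent over this ring. Given $\eta$ and $\eta'\ne0$ in the ring, we can cancel leading terms to write $\eta=\zeta\circ\eta'+\rho$ with $\rho=0$ or $\deg\rho<\deg\eta'$. So invertible row operations bring $(\eta_{ir})$ to echelon form with no zero row.

Consequently there are an $m\times m$ submatrix $M$ of $(\eta_{ir})$ and a matrix $M'$ of additive polynomials such that $M'\circ M$ is triangular with nonzero diagonal entries. This remains true after reduction to $\F_q$ for large $q$. The kernel of $M$ on $\F_q^m$ then has size at most the product of the degrees of those entries. Hence $M(\F_q^m)$ has bounded index.

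Weil's bound \cite[Theorem 5.38]{ln} states that $|\E_y\chi(F(y))|\le(\deg F-1)q^{-1/2}$ for a nontrivial additive character $\chi$ and $F\in\F_q[y]$ of positive degree prime to $p$. For $q>d^2$, it follows that no nontrivial character of $\F_q^I$ is trivial on all the vectors $(y^r)_{r\in I}$. These vectors therefore generate $\F_q^I$, and so $W\supseteq M(\F_q^m)$.

In particular $J=O(1)$ in Theorem \ref{thm: general}, and $W\supseteq V^m$ for the subgroup $V=\bigcap_lH_l^\circ$, which has bounded index in $\F_q$. If $A$ has density $\alpha$, positivity and Jensen's inequality give
\[
\E_x\E_{w\in W}1_A(x)\prod_{i=1}^m1_A(x+w_i)\gg\E_x\mathbb E(1_A|V)(x)^{m+1}\ge\alpha^{m+1}.
\]
The polynomials $0,P_1,\dots,P_m$ are distinct over $\F_q$ for large $q$, so only $O(1)$ values of $y$ give trivial patterns. If $A$ contains no other pattern, Theorem \ref{thm: general} yields $\alpha^{m+1}\ll q^{-1}+q^{-\gamma}$. We may take $\gamma'=\min(\gamma,1)/(m+1)$.
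\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} E. Ackelsberg and V. Bergelson, \emph{Polynomial patterns in subsets of large finite fields of low characteristic}, arXiv:2303.00925.

\bibitem{ab2} E. Ackelsberg and V. Bergelson, \emph{Polynomial actions of rings of integers of global fields and quasirandomness of Paley-type graphs}, arXiv:2509.17868.

\bibitem{pet} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{bb} V. Bergelson and A. Best, \emph{On the polynomial Szemer\'edi theorem in finite commutative rings}, arXiv:2303.17928.

\bibitem{fk} N. Frantzikinakis and B. Kuca, \emph{Joint ergodicity for commuting transformations and applications to polynomial sequences}, arXiv:2207.12288.

\bibitem{gt} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{hs} D. He and X. Shao, \emph{On the multidimensional polynomial Szemer\'edi theorem}, arXiv:2611.17136.

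\bibitem{kkl} N. Kravitz, B. Kuca, and J. Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.

\bibitem{kuca} B. Kuca, \emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control}, arXiv:2304.10793.

\bibitem{ln} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{peluse} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{pp} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024), 865--903.

\bibitem{tz} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No. 13.

\end{thebibliography}

\end{document}
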